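\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\go}{G^{(0)}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\KP}{\operatorname{KP}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Per}{\operatorname{Per}}

\begin{document}

\title[Ideals of Steinberg algebras of ample groupoids]
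{Ideals of Steinberg algebras of arbitrary ample groupoids, with applications to Exel's Effros--Hahn conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the ideals of the Steinberg algebra of any ample groupoid, Hausdorff or not, correspond to the continuous invariant families of ideals of the isotropy group rings. This answers a question of Rigby and van den Hove. We then disprove Exel's Effros--Hahn conjecture over every nonzero commutative ring, including $\C$, using one minimal action of $\Z\wr\Z$ on the Cantor set. For second-countable groupoids over a field, the conjecture becomes true when the inducing ideal is only required to be meet-irreducible. We also determine exactly which abelian isotropy groups guarantee the original conjecture.
\end{abstract}

\maketitle

\section{Introduction}

The Steinberg algebra $A_R(G)$ of an ample groupoid $G$ was introduced in \cite{St1,CFST}. Leavitt path algebras, Kumjian--Pask algebras and inverse-semigroup algebras all have this form, and a basic problem is to read off the ideals of $A_R(G)$ from $G$ and $R$. Clark, Edie-Michell, an Huef and Sims solved it for $G$ Hausdorff and strongly effective: the ideals correspond to the continuous invariant functions from the unit space to the space of ideals of $R$ \cite[Theorems~4.4 and~5.4]{CEHS}.

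For other groupoids the isotropy contributes further ideals. Dokuchaev and Exel \cite{DE}, Demeneghi \cite{Dem} and Steinberg \cite{St2} proved, in increasing generality, that every ideal is an intersection of ideals induced from isotropy group rings; see also \cite{CGS}. For Hausdorff $G$, Rigby and van den Hove \cite[Theorem~3.2]{RvdH} obtained a bijection between ideals and certain families of ideals in these group rings. Besides being open and invariant, their families must satisfy a global lifting condition, called (D3), and they left open whether it is needed.

The central question about primitive ideals is Exel's Effros--Hahn conjecture of 2014, recorded in \cite{St2}. It asserts that every primitive ideal of $A_R(G)$ is induced from a primitive ideal of an isotropy group ring. The $C^*$-algebraic analogue holds for second-countable amenable Hausdorff groupoids \cite{IW}. Steinberg proved that a primitive ideal is always induced from \emph{some} ideal, and proved the conjecture when the isotropy group rings are left max rings \cite[Theorems~7 and~8]{St2}. It also holds for ultragraph Leavitt path algebras \cite{DGN}. The closest recent work is that of Nguyen \cite{Ng}, who studies which primitive ideals of a Kumjian--Pask algebra are induced from simple modules, both for non-field coefficients and over uncountable fields. We claim no priority for that case, which overlaps with Example~\ref{ex:fraction} and Corollary~\ref{cor:KP} below.

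In Section~\ref{sec:lattice} we remove both hypotheses on $G$ from the theorem of \cite{CEHS}. For every ample groupoid, the ideals of $A_R(G)$ are the continuous invariant sections of a bundle whose fibres are the ideal spaces of the isotropy group rings. In particular, (D3) is redundant.

In Section~\ref{sec:counter} we disprove Exel's conjecture. One groupoid, which is Hausdorff, second countable, minimal and amenable, is a counterexample over every nonzero commutative ring. The obstruction comes from nilpotent elements, and so it persists over $\C$, where higher-rank graphs give no counterexample.

Sections~\ref{sec:induced} and~\ref{sec:abelian} establish what remains true. Over a field, every primitive ideal of the algebra of a second-countable groupoid is induced from a meet-irreducible ideal, whatever the isotropy. For abelian isotropy we find the exact range of the original conjecture. Among second-countable groupoids over a field, it fails for just three reasons: free abelian isotropy of infinite rank, infinite elementary abelian $p$-subgroups in characteristic $p$, and infinite cyclic isotropy over a countable field. We also settle the corresponding questions without second countability and over arbitrary commutative rings. For non-abelian isotropy we prove a positive result for locally finite groups, but we have no exact criterion.

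Finally, Section~\ref{sec:KP} describes all ideals of the Kumjian--Pask algebra of a row-finite higher-rank graph with no sources, with no aperiodicity assumption.

\section{Preliminaries}

Throughout, $G$ is an \emph{ample groupoid}: an \'etale groupoid whose unit space $\go$ is locally compact, Hausdorff and totally disconnected. We do not assume that $G$ is Hausdorff. We write $G_u=s^{-1}(u)$, and $G_u^v$ for the set of arrows from $u$ to $v$. All bisections are compact and open. The letters $K$ and $W$, possibly decorated, denote compact open subsets of $\go$.

Let $R$ be a nonzero commutative ring with identity. The \emph{Steinberg algebra} $A=A_R(G)$ is the $R$-span of the functions $1_B$, where $B$ is a bisection. Its product is convolution, written as juxtaposition, and $1_B1_{B'}=1_{BB'}$. The $1_K$ are local units. Ideals are two-sided, and $\cL(S)$ is the lattice of ideals of a ring $S$. Modules are left modules with $AM=M$.

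Let $R_u$ be the group ring $R[G_u^u]$. For $f\in A$ and $u,v\in\go$, put
\[
f_{v,u}:=\sum_{\gamma\in G_u^v}f(\gamma)\gamma\in R[G_u^v],\qquad f_u:=f_{u,u}\in R_u .
\]
For fixed $u$, only finitely many $f_{v,u}$ are nonzero. Convolution is matrix multiplication:
\begin{equation}\label{eq:matrix}
(fg)_{w,u}=\sum_v f_{w,v}\,g_{v,u}.
\end{equation}
In particular, if $B,B'$ are bisections, $\gamma\in B$ and $\eta\in B'$, then
\begin{equation}\label{eq:move}
(1_Bf1_{B'})_{r(\gamma),s(\eta)}=\gamma\, f_{s(\gamma),r(\eta)}\,\eta .
\end{equation}

The following facts are standard; compare \cite[\S2]{RvdH} for Hausdorff $G$.

\begin{lemma}\label{lem:germ}
Let $f\in A$ and $u\in\go$.
\begin{enumerate}
\item Every element of $R_u$ is the restriction to $G_u$ of an element of $A$.
\item If $f$ vanishes on $G_u$, then $f1_W=0$ for some $W\ni u$.
\item If $f_u=0$, then $f_v=0$ for all $v$ near $u$.
\end{enumerate}
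\end{lemma}

\begin{proof}
For (1), note that a bisection containing $\gamma\in G_u^u$ meets $G_u$ only in $\gamma$.

For (2), write $f=\sum_i r_i1_{B_i}$. Each $s(B_i)$ is closed. So we can choose $W\ni u$ that misses $s(B_i)$ whenever $u\notin s(B_i)$, and that lies in $s(B_i\cap B_j)$ whenever $B_i\cap B_j$ meets $G_u$. For $\gamma\in G_u$, the sets $B_iW$ with $\gamma\in B_i$ then coincide, and their coefficients add up to $f(\gamma)=0$. The other $B_iW$ are empty. Thus $f1_W=0$.

For (3), choose $K\ni u$ containing no $v$ with $f_{v,u}\ne0$. By (2), $1_Kf1_W=0$ for some $W\ni u$. Hence $f_v=0$ for $v\in K\cap W$.
\end{proof}

The ideal \emph{induced} from $J\in\cL(R_u)$ is
\[
\Ind_uJ:=\{f\in A:\gamma^{-1}f_{r(\gamma),r(\eta)}\,\eta\in J\text{ for all }\gamma,\eta\in G_u\}.
\]
If $J$ is the annihilator of an $R_u$-module, then $\Ind_uJ$ is the annihilator of the induced $A$-module. If $J$ is primitive, then so is $\Ind_uJ$. Conversely, every primitive ideal of $A$ equals $\Ind_uJ$ for some $u$ and some ideal $J$. These statements are Proposition~1, Theorem~2 and Theorem~7 of \cite{St2}.

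\begin{defn}
We say that $G$ \emph{satisfies \textup{(EH)} over $R$} if every primitive ideal of $A_R(G)$ equals $\Ind_uQ$ for some $u\in\go$ and some primitive ideal $Q$ of $R_u$.
\end{defn}

Exel's conjecture is the assertion that (EH) always holds.

\section{General ideal structure}\label{sec:lattice}

Give the set $\{(u,J):u\in\go,\ J\in\cL(R_u)\}$ the topology generated by the sets
\[
\{(u,J):u\in U,\ f_u\in J\},\qquad U\subseteq\go\text{ open},\ f\in A.
\]
A section $\rho$ of this bundle assigns an ideal $\rho(u)$ of $R_u$ to each unit $u$. It is continuous if and only if $\{u:f_u\in\rho(u)\}$ is open for every $f\in A$. By Lemma~\ref{lem:germ}(3), continuity can be tested on a single lift: it suffices that each $a\in\rho(u)$ equal $f_u$ for \emph{some} $f$ such that $f_v\in\rho(v)$ for all $v$ near $u$.

Call $\rho$ \emph{invariant} if $\gamma\rho(s(\gamma))\gamma^{-1}=\rho(r(\gamma))$ for all $\gamma\in G$. In that case put
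\[
\rho(v,u):=\gamma\rho(u)=\rho(v)\gamma\subseteq R[G_u^v]\qquad(\gamma\in G_u^v),
\]
with $\rho(v,u)=0$ if $G_u^v$ is empty. This is independent of $\gamma$, and the family $\rho(v,u)$ is stable under multiplication by arrows on both sides. Let $\cF$ be the set of continuous invariant sections, ordered by pointwise inclusion.

\begin{thm}\label{thm:lattice}
Let $G$ be any ample groupoid. For $I\in\cL(A_R(G))$, put $\rho_I(u):=\{f_u:f\in I\}$. Then $I\mapsto\rho_I$ is a lattice isomorphism of $\cL(A_R(G))$ onto $\cF$, with inverse
\[
\rho\mapsto I_\rho:=\{f\in A_R(G):f_{v,u}\in\rho(v,u)\text{ for all }u,v\in\go\}.
\]
It carries sums, finite intersections and products of ideals to the pointwise operations.
\end{thm}

The map $I\mapsto\rho_I$ is the one used in \cite{RvdH}, and its injectivity is essentially \cite[Theorem~5]{St2}. The new point is that continuity alone determines its range. We need two lemmas. The first shows that continuity, which concerns only the entries $f_{u,u}$, controls all the other entries. For $\rho\in\cF$ and $f\in A$, put
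\[
\supp_\rho f:=\{u\in\go:f_{v,u}\notin\rho(v,u)\text{ for some }v\}.
\]

\begin{lemma}\label{lem:compact}
For $\rho\in\cF$ and $f\in A$, the set $\supp_\rho f$ is compact.
\end{lemma}

\begin{proof}
Write $f=\sum_{i=1}^n r_i1_{B_i}$. If $B_i$ contains an arrow $\gamma$ with source $u$, then $(1_{B_i^{-1}}f)_u=\gamma^{-1}f_{r(\gamma),u}$. Otherwise $(1_{B_i^{-1}}f)_u=0$. Whenever $f_{v,u}\neq0$, some $B_i$ contains an arrow from $u$ to $v$. Therefore
\[
\supp_\rho f=\bigcup_{i=1}^n\{u:(1_{B_i^{-1}}f)_u\notin\rho(u)\}.
\]
This set is closed by continuity, and it lies in the compact set $\bigcup_is(B_i)$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $I\in\cL(A)$. Then $\rho_I\in\cF$ and $I=I_{\rho_I}$.
\end{lemma}

\begin{proof}
Equation~\eqref{eq:move} shows that each $\rho_I(u)$ is an ideal, that $\rho_I$ is invariant, and that $I\subseteq I_{\rho_I}$. Each element of $\rho_I(u)$ has a lift in $I$, so $\rho_I$ is continuous.

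Now let $f\in I_{\rho_I}$, and fix $u$. Let $v_1,\dots,v_n$ be the units $v$ with $f_{v,u}\ne0$. Write $f_{v_j,u}=\gamma_j(g_j)_u$ with $\gamma_j\in G_u^{v_j}$ and $g_j\in I$. Choose a bisection $B_j\ni\gamma_j$, and choose $K_j\ni u$ containing no $w\neq u$ with $(g_j)_{w,u}\ne0$. Then $g:=\sum_j1_{B_j}1_{K_j}g_j$ lies in $I$ and agrees with $f$ on $G_u$. By Lemma~\ref{lem:germ}(2), $f1_W=g1_W\in I$ for some $W\ni u$.

Choose $K$ with $f=f1_K$. By compactness, $K$ is a finite disjoint union of sets $W$ with $f1_W\in I$. Hence $f\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Let $\rho\in\cF$. By \eqref{eq:matrix}, $I_\rho$ is an ideal, and clearly $\rho_{I_\rho}(u)\subseteq\rho(u)$. Given $a\in\rho(u)$, choose $f\in A$ whose restriction to $G_u$ is $a$. Then $u\notin\supp_\rho f$, so by Lemma~\ref{lem:compact} some $W\ni u$ misses $\supp_\rho f$. Now $f1_W\in I_\rho$ and $(f1_W)_u=a$. Thus $\rho_{I_\rho}=\rho$. With Lemma~\ref{lem:local}, this shows that the two maps are mutually inverse. Both preserve order.

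The assertion about sums is immediate. The pointwise intersection of two elements of $\cF$ lies in $\cF$, and is therefore their meet. For products, let $f\in I$ and $g\in J$. Each term $f_{u,v}g_{v,u}$ lies in $\rho_I(u)\rho_J(u)$, so $\rho_{IJ}(u)\subseteq\rho_I(u)\rho_J(u)$. The reverse inclusion holds because $f_ug_u=(f1_Wg)_u$ for all small $W\ni u$.
\end{proof}

For later use, note that \eqref{eq:move} gives
\begin{equation}\label{eq:adjoint}
I\subseteq\Ind_uJ\quad\Longleftrightarrow\quad\rho_I(u)\subseteq J .
\end{equation}

Rigby and van den Hove give $\bigsqcup_uR_u$ the topology with basic open sets $\{f_u:u\in W\}$. They consider open subsets $Y$ such that the $Y\cap R_u$ are ideals (their condition (D1)) and form an invariant family (their condition (D2)). Our theorem answers the question they raise after \cite[Theorem~3.2]{RvdH}.

\begin{cor}
Every open $Y$ satisfying \textup{(D1)} and \textup{(D2)} satisfies \textup{(D3)}: for each $a\in Y\cap R_u$ there is $f\in A$ such that $f_u=a$ and $(f1_B)_v\in Y$ for all bisections $B$ and all units $v$.
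\end{cor}

\begin{proof}
The maps $u\mapsto f_u$ are continuous by Lemma~\ref{lem:germ}(3), so $\rho(u):=Y\cap R_u$ defines an element of $\cF$. By Theorem~\ref{thm:lattice} we can choose $f\in I_\rho$ with $f_u=a$.
\end{proof}

\begin{rmk}
Suppose that $G$ is Hausdorff and strongly effective, and let $\rho\in\cF$. We claim that every coefficient $c$ of every $a\in\rho(u)$ lies in $\rho(u)\cap R$. After translating, we may assume that $c$ is the coefficient of $u$. Then $a=f_u$, where $f=c1_K+\sum_ir_i1_{B_i}$ with $u\in K$ and $B_i\cap\go=\emptyset$. The set $D=\{v:c\notin\rho(v)\}$ is closed and invariant. Since $G|_D$ is effective, the points of $D$ fixed by some $B_i$ form a nowhere dense subset of $D$. So if $u\in D$, there are points $v\in D$ arbitrarily near $u$ with $f_v=c$, contradicting continuity. Hence $\rho(u)=(\rho(u)\cap R)R_u$, and Theorem~\ref{thm:lattice} reduces to \cite[Theorem~5.4]{CEHS}.
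\end{rmk}

\begin{ex}
Let $H$ be a nontrivial group. Let $G$ be the non-Hausdorff groupoid obtained from the group bundle $H\times(\N\cup\{\infty\})$ by collapsing each fibre over $\N$ to a point. Let $\varepsilon:R[H]\to R$ be the augmentation. The ideals of $A_R(G)$ correspond to the families consisting of $J\in\cL(R[H])$ and $J_n\in\cL(R)$, $n\in\N$, such that each element of $\varepsilon(J)$ lies in $J_n$ for all large $n$.
\end{ex}

\section{Non-induced primitive ideals}\label{sec:counter}

Write $\Z_2$ for the group of $2$-adic integers, which is a Cantor set. For a cyclic group $C$, the wreath product $C\wr\Z=(\bigoplus_\Z C)\rtimes\Z$ acts on $\Z_2$ by translations through its quotient $\Z$. The transformation groupoid is Hausdorff, second countable, minimal and amenable, and its isotropy groups are all $\bigoplus_\Z C$.

\begin{thm}\label{thm:counter}
Let $R$ be any nonzero commutative ring with identity. Let $C=\Z$, or let $C=\Z/p\Z$ for a prime $p$ that is not invertible in $R$. Let $G$ be the transformation groupoid of the action of $C\wr\Z$ on $\Z_2$. Then $A_R(G)$ has a primitive ideal that is not an intersection of ideals induced from prime ideals. In particular, $G$ does not satisfy \textup{(EH)} over $R$.
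\end{thm}

We first give a general construction of simple modules. Let $\Delta=N\rtimes\Gamma$ with $N$ abelian, and let $\Gamma$ act freely and minimally on a compact, totally disconnected Hausdorff space $X$. Let $G$ be the transformation groupoid of the resulting action of $\Delta$. Then $A_R(G)$ is the skew group ring $C(X,R)\rtimes\Delta$, where $C(X,\cdot)$ denotes locally constant functions. It contains $R[\Delta]$, and we identify each $R_u$ with $R[N]$. For an $R[\Delta]$-module $V$, the space $C(X,V)$ is an $A_R(G)$-module: $C(X,R)$ acts by multiplication, and $(\delta\xi)(x)=\delta\,\xi(\delta^{-1}x)$.

\begin{lemma}\label{lem:construct}
Suppose that $V$ is a simple $R[\Delta]$-module, and that any two nonzero $R[N]$-submodules of $V$ have nonzero intersection. Then $C(X,V)$ is simple, and its annihilator $P$ satisfies $P\cap R[N]=\Ann_{R[N]}V$. Moreover, for $u\in X$ and $Q\in\cL(R[N])$,
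\begin{equation}\label{eq:core}
(\Ind_uQ)\cap R[N]=\bigcap_{\gamma\in\Gamma}\gamma Q\gamma^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
A nonzero submodule $M$ of $C(X,V)$ contains $v1_W$ for some $v\ne0$ and $W\neq\emptyset$. By minimality and compactness, $X$ is a finite disjoint union of sets $W_i\subseteq\gamma_iW$ with $\gamma_i\in\Gamma$. Then $(\gamma_iv)1_{W_i}\in M$. Choose $0\ne w\in\bigcap_iR[N]\gamma_iv$. Since $N$ fixes $X$ pointwise, each $w1_{W_i}$ lies in $M$, and so does the constant function $w$. As $V$ is simple, $M$ contains all constant functions, and these generate $C(X,V)$.

The formula for $P\cap R[N]$ holds because $R[N]$ acts pointwise. For $a\in R[N]\subseteq A_R(G)$ we have $a_x=a$ for all $x$, and $a_{y,x}=0$ for $y\ne x$. So $a\in\Ind_uQ$ if and only if $\delta^{-1}a\delta\in Q$ for all $\delta\in\Delta$. This is \eqref{eq:core}.
\end{proof}

The proof of the theorem exploits a familiar example from the theory of skew group rings: the shift on commuting variables of square zero.

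\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $F$ be a field that is a quotient of $R$, of characteristic $p$ if $C=\Z/p\Z$. Let $t_i$ generate the $i$th summand of $N=\bigoplus_\Z C$. Let $\tau$ generate $\Gamma=\Z$, with $\tau t_i\tau^{-1}=t_{i+1}$. Let $V$ be the $F$-vector space with basis $\{e_S\}$, where $S$ runs over the subsets of $\Z$ that are bounded below and contain all large integers. Define
\[
x_ie_S=\begin{cases}e_{S\cup\{i\}}&\text{if }i\notin S,\\0&\text{if }i\in S,\end{cases}
\qquad\qquad\tau e_S=e_{S+1}.
\]
The $x_i$ commute, $x_i^2=0$, and $\tau x_i\tau^{-1}=x_{i+1}$. Each $1+x_i$ is invertible, and $(1+x_i)^p=1$ in characteristic $p$. So letting $t_i$ act as $1+x_i$ makes $V$ an $R[C\wr\Z]$-module.

Let $v=\sum_Sc_Se_S$ be nonzero, and let $S_0$ be minimal under inclusion among the $S$ with $c_S\ne0$. Take any $m$ such that all these $S$ lie in $[m,\infty)$, and let $x$ be the product of the finitely many $x_i$ with $i\in[m,\infty)\setminus S_0$. Every other $S$ with $c_S\ne0$ contains such an $i$, so $xv=c_{S_0}e_{[m,\infty)}$. Thus every nonzero $R[N]$-submodule contains $e_{[m,\infty)}$ for all sufficiently negative $m$, and any two such submodules have nonzero intersection.

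Applying powers of $\tau$, we see that a nonzero $R[C\wr\Z]$-submodule contains $e_{[m,\infty)}$ for every $m$. Each $e_S$ is obtained from $e_{[m,\infty)}$, for $m$ large, by applying finitely many $x_i$. So $V$ is simple.

Lemma~\ref{lem:construct} now gives a primitive ideal $P$ that contains every $(t_i-1)^2$ but does not contain $t_0-1$. Suppose that $Q$ is prime and $P\subseteq\Ind_uQ$. By \eqref{eq:core}, $(t_i-1)^2\in Q$ for all $i$. Hence $t_i-1\in Q$ for all $i$, and \eqref{eq:core} gives $t_0-1\in\Ind_uQ$. So $P$ is not an intersection of such ideals.
\end{proof}

The same lemma yields a second obstruction, which depends on the size of the coefficient ring or of the groupoid.

\begin{ex}\label{ex:fraction}
Let $N$ be abelian, let $\mathfrak p$ be a non-maximal prime ideal of $R[N]$, and let $V$ be the field of fractions of $R[N]/\mathfrak p$. Choose $\Sigma\subseteq V\setminus\{0\}$ generating $V$ as an $R[N]$-algebra. The group $\Gamma=\bigoplus_\Sigma\Z$ acts freely and minimally on $X=\prod_\Sigma\Z_2$ by translation. Let its generators act on $V$ as multiplication by the elements of $\Sigma$.

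Lemma~\ref{lem:construct}, applied to $\Delta=N\times\Gamma$, gives a primitive ideal $P$ with $P\cap R[N]=\mathfrak p$. If $P=\Ind_uQ$, then $Q=\mathfrak p$ by \eqref{eq:core}, so $Q$ is not primitive. Thus (EH) fails for a groupoid with all isotropy groups equal to $N$. This groupoid is second countable if $N$ and $\Sigma$ are countable.

In particular, taking $N=\Z$ and $\mathfrak p=0$, we see that (EH) can fail with isotropy $\Z$ over any field. Over a countable field it fails in this way for a second-countable groupoid.
\end{ex}

\section{Induced primitive ideals}\label{sec:induced}

A proper ideal is \emph{meet-irreducible} if it is not the intersection of two strictly larger ideals. In a separable $C^*$-algebra, a closed ideal is meet-irreducible among closed ideals exactly when it is primitive. So the next theorem is another algebraic analogue of the Effros--Hahn theorem.

\begin{thm}\label{thm:irreducible}
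Let $G$ be a second-countable ample groupoid and let $R$ be a field.
\begin{enumerate}
\item Every primitive ideal of $A_R(G)$ equals $\Ind_uQ$ for some $u\in\go$ and some meet-irreducible ideal $Q$ of $R_u$.
\item If the isotropy groups are locally finite, and the orders of their elements are invertible in $R$, then $G$ satisfies \textup{(EH)} over $R$.
\end{enumerate}
\end{thm}

For the proof, and for the next section, fix a primitive ideal $P$ of $A$ and put $\rho=\rho_P$. Define
\[
\cD:=\{c\in A:c_{v,u}\in\rho(v,u)\text{ whenever }v\ne u\}.
\]
By \eqref{eq:matrix}, $\cD$ is a subalgebra containing $P$ and all the $1_W$, and
\begin{equation}\label{eq:diag}
(fc)_u\equiv f_uc_u\pmod{\rho(u)}\qquad(f\in A,\ c\in\cD).
\end{equation}
For $c\in\cD$ we have $\supp_\rho c=\{u:c_u\notin\rho(u)\}$. By Theorem~\ref{thm:lattice}, this set is empty only when $c\in P$. So the algebra
\[
\cC_P:=\cD/P
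\]
embeds in $\prod_uR_u/\rho(u)$. Comparing the entries of $f1_W$ and $1_Wf$ shows that $\cC_P$ is the commutant of the $1_W$ in $A/P$.

The first of our three lemmas is an analogue for $A/P$ of the generalised uniqueness theorem of \cite{CEP}.

\begin{lemma}\label{lem:diag}
For $f\in A\setminus P$, there are a bisection $B$ and a set $W$ with $1_Bf1_W\in\cD\setminus P$.
\end{lemma}

\begin{proof}
Among the elements $1_Bf1_W$ outside $P$, which include $f$, choose $g=\sum_{i=1}^nr_i1_{B_i}$ with $n$ as small as possible. Suppose that $g_{v,u}\notin\rho(v,u)$. Then every $B_i$ contains an arrow from $u$ to $v$. For otherwise $W'B_iW''=\emptyset$ for suitable $W'\ni v$ and $W''\ni u$, and $1_{W'}g1_{W''}\notin P$ has a shorter expression.

Put $c=1_{B_1^{-1}}g$. If $\gamma\in B_1$, then $c_{s(\gamma),u}=\gamma^{-1}g_{r(\gamma),u}$; and $c_{w,u}=0$ for $w\notin s(B_1)$. By the first paragraph, $g_{r(\gamma),u}$ lies in $\rho(r(\gamma),u)$ unless $s(\gamma)=u$. Thus $c\in\cD$. Since $g\notin P$, some $g_{v,u}$ lies outside $\rho(v,u)$, and then $c_u\notin\rho(u)$. So $c\notin P$.
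\end{proof}

Results of the following kind go back to Dixmier \cite{Dix} and Irving \cite{Irv}. We include a proof, based on the method of Martindale \cite{Mar}, that needs neither an identity element nor a chain condition.

\begin{lemma}\label{lem:separation}
Let $S$ be an algebra of countable dimension over a field $R$, with local units and a faithful simple module $M$. Then $S$ has a countable family of nonzero ideals such that every nonzero ideal contains one of them.
\end{lemma}

\begin{proof}
Write $(f)=SfS$. If $R$ is countable, take all $(f)$ with $f\ne0$. Suppose that $R$ is uncountable. The division algebra $\End_S M$ has countable dimension, because $M$ does. It is therefore algebraic over $R$: if $z$ were transcendental, the elements $(z-\lambda)^{-1}$, $\lambda\in R$, would be linearly independent. Let $Z$ be its centre. We work inside $\End_RM$.

It suffices to show that for each finite-dimensional subspace $V\subseteq S$, some nonzero ideal lies in $(f)$ for all $0\ne f\in V$. We use induction on $\dim V$, the case $V=0$ being trivial. Let $\mathcal M$ be the span of the maps $x\mapsto axb$ with $a,b\in S$, so that $(f)=\mathcal Mf$.

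Suppose that some $T\in\mathcal M$ is neither zero nor injective on $V$. Apply the inductive hypothesis to $V\cap\ker T$ and to $TV$, and intersect the two resulting ideals. The intersection is nonzero because $S$ is prime, and it has the required property because $(Tf)\subseteq(f)$.

Otherwise, fix $0\ne f\in V$ and $0\ne m\in M$. For $g\in V$, the rule $\varphi(Tf)=Tg$ gives a well-defined bimodule map $\varphi:(f)\to S$. If $x\in(f)$ and $xm=0$, then $y\varphi(x)m=\varphi(y)xm=0$ for all $y\in(f)$. This forces $\varphi(x)m=0$, since $M$ is simple and faithful. As $(f)m=M$, we may define $z_g\in\End_SM$ by $z_g(xm)=\varphi(x)m$. For $x\in(f)$ and $a\in S$ we have $z_gxam=\varphi(x)am$, so $z_gx=\varphi(x)$. In particular, $z_gf=g$. For $d\in\End_SM$ we have $z_gd(xm)=\varphi(x)dm=dz_g(xm)$, so $z_g\in Z$.

The set $Y=\{z_g:g\in V\}$ is a finite-dimensional subspace of $Z$ that contains $1$ and satisfies $Y(f)\subseteq S$. It generates a finite field extension $L$ of $R$, and $L=Y^n$ for some $n$. Then $U:=L(f)^{n+1}$ is a nonzero ideal of $S$ contained in $(f)$. For $0\ne g\in V$, we have $U=z_gU\subseteq z_g(f)=(g)$.
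\end{proof}

\begin{lemma}\label{lem:sequence}
Let $G$ be second countable and let $R$ be a field. There are $c_1,c_2,\ldots\in\cD\setminus P$ such that every ideal strictly containing $P$ contains some $c_n$, and
\begin{equation}\label{eq:nested}
(c_{n+1})_u\in R_u(c_n)_u+\rho(u)\qquad\text{for all $n$ and $u$.}
\end{equation}
\end{lemma}

\begin{proof}
There are only countably many bisections, so Lemma~\ref{lem:separation} applies to $A/P$. It gives ideals $I_n\supsetneq P$ such that every ideal strictly containing $P$ contains some $I_n$. Lemma~\ref{lem:diag} gives $c_1\in(I_1\cap\cD)\setminus P$. Given $c_n$, primeness of $P$ provides $h\in I_{n+1}$ with $hc_n\notin P$. Use Lemma~\ref{lem:diag} to choose $c_{n+1}=1_Bhc_n1_W\in\cD\setminus P$. Then $c_{n+1}\in I_{n+1}$, and \eqref{eq:nested} follows from \eqref{eq:diag}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irreducible}]
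Take $c_n$ as in Lemma~\ref{lem:sequence}. The sets $\supp_\rho c_n$ are nonempty, compact and decreasing, so they have a common point $u$. Put $a_n=(c_n)_u\notin\rho(u)$. If an ideal $Q\supseteq\rho(u)$ contains no $a_n$, then $\Ind_uQ$ contains $P$ by \eqref{eq:adjoint} and contains no $c_n$. Hence $\Ind_uQ=P$.

For (1), use Zorn's lemma to choose $Q$ maximal among such ideals. By \eqref{eq:nested}, every strictly larger ideal contains $a_n$ for all large $n$. So $Q$ is meet-irreducible.

For (2), we use an argument of Fisher and Snider \cite{FS}. The ring $R_u$ is a directed union of semisimple algebras, so $S=R_u/\rho(u)$ is von Neumann regular. Thus $Sa_n=Se_n$ for nonzero idempotents $e_n$, and $e_{n+1}\in Se_n$. Replacing $e_{n+1}$ by $e_ne_{n+1}$, successively for each $n$, we may assume that $e_{n+1}=e_ne_{n+1}=e_{n+1}e_n$. The proper left ideals $S(1-e_n)$ then increase, so they all lie in one maximal left ideal $L$. Each $e_n$ fixes the vector $1+L$ of $S/L$. Hence the primitive ideal $Q=\Ann_{R_u}(S/L)$ contains no $a_n$.
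\end{proof}

\section{Abelian isotropy}\label{sec:abelian}

For an abelian group $H$, put $d_0(H)=\dim_\Q(H\otimes\Q)$. If $R$ is a field of characteristic $p>0$, let $d_R(H)$ be the dimension of $\{h\in H:h^p=1\}$ over $\Z/p\Z$. If $R$ is a field of characteristic zero, put $d_R(H)=0$.

\begin{thm}\label{thm:abelian}
Let $R$ be a field and let $H$ be an abelian group.
\begin{enumerate}
\item Every ample groupoid whose isotropy groups embed in $H$ satisfies \textup{(EH)} over $R$ if and only if $d_R(H)<\infty$ and $d_0(H)=0$.
\item Every second-countable ample groupoid whose isotropy groups embed in $H$ satisfies \textup{(EH)} over $R$ if and only if $d_R(H)<\infty$ and either
\[
d_0(H)=0,\qquad\text{or}\qquad d_0(H)<\infty\text{ and $R$ is uncountable.}
\]
\end{enumerate}
In both parts, \textup{(EH)} holds as soon as the isotropy groups are abelian and each of them separately satisfies the stated condition.
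\end{thm}

The proof rests on a criterion for a single primitive ideal to be induced. Note that $\cC_P$ is commutative when the isotropy groups are abelian.

\begin{prop}\label{prop:criterion}
Let $R$ be a field and let $G$ have abelian isotropy groups. Suppose that either
\begin{enumerate}
\item[(a)] all isotropy groups are torsion groups, or
\item[(b)] $G$ is second countable and $R$ is uncountable.
\end{enumerate}
Then a primitive ideal $P$ of $A_R(G)$ is induced from a maximal ideal of some $R_u$ if and only if $\cC_P$ has no nonzero nilpotent elements.
\end{prop}

\begin{proof}
Suppose that $P=\Ind_uQ$ with $Q$ maximal, so that $\rho(u)\subseteq Q$. Let $c\in\cD$ with $c^2\in P$. For $\gamma\in G_u$, the square of $\gamma^{-1}c_{r(\gamma)}\gamma$ lies in $\rho(u)$, so this element lies in $Q$. The entries $c_{w,v}$ with $w\neq v$ lie in $\rho(w,v)$. Hence $c\in\Ind_uQ=P$.

Conversely, suppose that $\cC_P$ is reduced. We first construct a nonempty multiplicatively closed set $S\subseteq\cD\setminus P$ that meets every ideal strictly containing $P$.

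In case (b), let $S$ be the countable semigroup generated by the $c_n$ of Lemma~\ref{lem:sequence}. By \eqref{eq:nested}, a product of $k$ factors taken from $c_1,\dots,c_n$ divides $c_n^k$ in each $R_u/\rho(u)$. Since $c_n^k\notin P$, that product is not in $P$.

In case (a), let $M$ be a simple module with annihilator $P$, fix $0\neq m\in M$, and put
\[
S=\{e\in\cD:e^2-e\in P\text{ and }em=m\}.
\]
This set is multiplicatively closed, misses $P$, and contains $1_K$ for large $K$. Let $I\supsetneq P$ be an ideal. By Lemma~\ref{lem:diag} there is $c\in(I\cap\cD)\setminus P$. Each $R_u$ is algebraic over $R$, so for each $u$ there is a nonzero polynomial $q$ without constant term such that $q(c_u)=0$. The complement of $\supp_\rho q(c)$ is then a neighbourhood of $u$. Finitely many of these neighbourhoods cover $\supp_\rho c$, and the product of the corresponding polynomials annihilates $c$ modulo $P$. So the powers $c,c^2,\ldots$ span a nonzero finite-dimensional reduced subalgebra of $\cC_P$. Its identity is represented by an element $e\in(I\cap\cD)\setminus P$.

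Since $AeM=M$, we can write $m=\sum_i1_{B_i}em_i$ with $m_i\in M$. The elements $e_i=1_{B_i}e1_{B_i^{-1}}$ lie in $I\cap\cD$ by \eqref{eq:move}. Modulo $P$, the idempotent $e$ commutes with $1_{s(B_i)}$, so $e_i^2\equiv e_i$ and $e_i1_{B_i}e\equiv1_{B_i}e$. Thus $m\in\sum_ie_iM$. The element obtained by expanding $1-\prod_i(1-e_i)$ therefore lies in $I\cap S$.

In both cases, $\supp_\rho(cc')\subseteq\supp_\rho c\cap\supp_\rho c'$ for $c,c'\in S$. By compactness, some $u$ lies in $\supp_\rho c$ for every $c\in S$. The images of the $c_u$ form a multiplicatively closed subset of $R_u/\rho(u)$ that does not contain $0$. Localise at this subset, let $L$ be the quotient of the localisation by a maximal ideal, and let $Q$ be the kernel of $R_u\to L$. The domain $R_u/Q$ is algebraic over $R$. This is clear in case (a). In case (b), it holds because $L$ is a field of countable dimension over the uncountable field $R$. So $Q$ is maximal. Finally, $\Ind_uQ$ contains $P$ and misses $S$, and hence equals $P$.
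\end{proof}

To exclude nilpotent elements we need a uniform bound, because $R[H]$ need not be Noetherian. We obtain it from the Brian\c con--Skoda theorem, in the form due to Lipman and Sathaye \cite{LS}: \emph{if $\mathfrak c$ is an ideal in a regular Noetherian ring of dimension at most $d$, then the integral closure of $\mathfrak c^{d+1}$ is contained in $\mathfrak c$.}

\begin{lemma}\label{lem:BS}
Let $R$ be a field, and let $H$ be an abelian group with $d:=d_0(H)+d_R(H)<\infty$. If $J\in\cL(R[H])$ and $a_1,\dots,a_{2d+2}\in R[H]$ have their squares in $J$, then $a_1\cdots a_{2d+2}\in J$.
\end{lemma}

\begin{proof}
The $a_i$ lie in $R[H']$ for a finitely generated subgroup $H'$. This subgroup is a quotient of $\Z^d\times T$, where $T$ is finite and its order is invertible in $R$. The ring $S=R[\Z^d\times T]$ is a finite product of Laurent polynomial rings over fields, so it is regular of dimension $d$. Lift the $a_i$ to $b_i\in S$, and let $\mathfrak c$ be the ideal generated by the $b_i^2$. Since $(b_ib_j)^2\in\mathfrak c^2$, each $b_ib_j$ is integral over $\mathfrak c$. Hence $b_1\cdots b_{2d+2}$ is integral over $\mathfrak c^{d+1}$, and so lies in $\mathfrak c$. The image of $\mathfrak c$ in $R[H]$ lies in $J$.
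\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
For necessity, suppose first that $d_0(H)$ or $d_R(H)$ is infinite. Then $H$ contains $\bigoplus_\Z\Z$ or $\bigoplus_\Z\Z/p\Z$, where $p$ is the characteristic of $R$, and Theorem~\ref{thm:counter} gives a second-countable counterexample. If $d_0(H)>0$, then $H$ contains $\Z$. Example~\ref{ex:fraction} then gives a counterexample, which is second countable when $R$ is countable.

For sufficiency, suppose that each isotropy group satisfies the stated condition, and let $P$ be primitive. One of the hypotheses (a) and (b) of Proposition~\ref{prop:criterion} holds, so it is enough to show that $\cC_P$ is reduced. By \cite[Theorem~7]{St2}, $P=\Ind_uJ$ for some $u$ and $J$. By \eqref{eq:adjoint}, $P\subseteq\Ind_u\rho(u)\subseteq\Ind_uJ$, so $P=\Ind_u\rho(u)$.

Let $c\in\cD$ with $c^2\in P$, and put $I=AcA$. For $f,g\in A$, we have $(fcg)_u\equiv\sum_vf_{u,v}c_vg_{v,u}$ modulo $\rho(u)$. So $\rho_I(u)$ lies in the ideal generated by $\rho(u)$ and the elements $\gamma^{-1}c_{r(\gamma)}\gamma$ with $\gamma\in G_u$. Each of these elements has its square in $\rho(u)$. Lemma~\ref{lem:BS}, applied to $G_u^u$, gives $n$ with $\rho_I(u)^n\subseteq\rho(u)$. By Theorem~\ref{thm:lattice} and \eqref{eq:adjoint}, $I^n\subseteq\Ind_u\rho(u)=P$. Since $P$ is prime, $c\in P$.
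\end{proof}

The next result extends the classification to arbitrary coefficients.

\begin{prop}
Let $R$ be a commutative ring with identity and let $H$ be an abelian group. Let $\mathcal G$ be the class of ample groupoids whose isotropy groups embed in $H$, and let $\mathcal G_\omega$ consist of its second-countable members.
\begin{enumerate}
\item \textup{(EH)} holds over $R$ throughout $\mathcal G$ if and only if it does so over $R/\mathfrak m$ for every maximal ideal $\mathfrak m$, and every prime ideal of $R$ is maximal.
\item \textup{(EH)} holds over $R$ throughout $\mathcal G_\omega$ if and only if it does so over $R/\mathfrak m$ for every maximal ideal $\mathfrak m$, and every prime ideal $\mathfrak p$ for which $\operatorname{Frac}(R/\mathfrak p)$ is a countably generated $R$-algebra is maximal.
\end{enumerate}
\end{prop}

\begin{proof}
The kernel of $A_R(G)\to A_{R/\mathfrak m}(G)$ is $\mathfrak mA_R(G)$, because both ideals correspond to the section $u\mapsto\mathfrak mR_u$. By \eqref{eq:adjoint}, $\Ind_uQ$ contains this kernel if and only if $Q\supseteq\mathfrak mR_u$, and induction then commutes with reduction modulo $\mathfrak m$. So (EH) over $R/\mathfrak m$ is equivalent to (EH) for those primitive ideals of $A_R(G)$ that contain $\mathfrak mA_R(G)$. The conditions on prime ideals are necessary by Example~\ref{ex:fraction} with $N$ trivial.

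Conversely, let $M$ be a simple $A_R(G)$-module. Each element of $R$ acts on $M$ as zero or bijectively. So $\mathfrak p=\Ann_RM$ is prime, and $M$ is a vector space over $\operatorname{Frac}(R/\mathfrak p)$. If $G$ is second countable, then $M$ is a countably generated $R$-module, and hence so is its quotient $\operatorname{Frac}(R/\mathfrak p)$. In either case the hypothesis makes $\mathfrak p$ maximal, and the first paragraph applies.
\end{proof}

\section{Kumjian--Pask algebras}\label{sec:KP}

Let $\Lambda$ be a row-finite $k$-graph with no sources. We use the notation of \cite{KP} and \cite[\S6]{CEHS}. The groupoid
\[
G_\Lambda=\{(x,m-n,y):x,y\in\Lambda^\infty,\ m,n\in\N^k,\ \sigma^mx=\sigma^ny\}
\]
is ample and second countable, and $\KP_R(\Lambda)\cong A_R(G_\Lambda)$ by \cite[Proposition~5.4]{CP}. The isotropy group at $x$ is
\[
\Per x=\{m-n:\sigma^mx=\sigma^nx\}\subseteq\Z^k .
\]
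For a polynomial $a=\sum_{m\in\N^k}a_mt^m$ over $R$, and for $n\in\N^k$ and $x\in\Lambda^\infty$, put
\[
a[n,x]:=\sum_{m\,:\,\sigma^mx=\sigma^nx}a_mt^{m-n}\in R[\Per x].
\]
The following theorem removes strong aperiodicity from the classification in \cite[\S6]{CEHS}. For $k=1$, a graph-theoretic description is given in \cite{RvdH}.

\begin{thm}\label{thm:KP}
The lattice of ideals of $\KP_R(\Lambda)$ is isomorphic to the lattice of families $\rho(x)\in\cL(R[\Per x])$, $x\in\Lambda^\infty$, such that
\begin{enumerate}
\item $\rho(\sigma^nx)=\rho(x)$ for all $x$ and $n$, and
\item $\{x:a[n,x]\in\rho(x)\}$ is open for all $a$ and $n$.
\end{enumerate}
Sums, finite intersections and products are computed pointwise.
\end{thm}

\begin{proof}
Conjugation in $G_\Lambda$ preserves the $\Z^k$-coordinate, so (1) is invariance. Given $a$, $n$ and a vertex $v$, put
\[
f=\sum_m a_m\sum_{\substack{\mu\in v\Lambda^m,\ \nu\in v\Lambda^n\\ s(\mu)=s(\nu)}}1_{Z(\mu,\nu)}.
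\]
Then $f_x=a[n,x]$ for all $x\in Z(v)$. Hence continuity implies (2).

For a finite subset of $\Per x$, there is $n$ such that $n+g\in\N^k$ and $\sigma^{n+g}x=\sigma^nx$ for every $g$ in the subset. So every element of $R[\Per x]$ has the form $a[n,x]$. Since continuity can be tested on a single lift, (2) implies continuity. Now apply Theorem~\ref{thm:lattice}.
\end{proof}

Theorem~\ref{thm:abelian}(2) gives the primitive ideals over an uncountable field; compare \cite{Ng}.

\begin{cor}\label{cor:KP}
If $R$ is an uncountable field, then the primitive ideals of $\KP_R(\Lambda)$ are the ideals $\Ind_xQ$, where $x\in\Lambda^\infty$ and $Q$ is a maximal ideal of $R[\Per x]$.
\end{cor}

We end with a $2$-graph in which every infinite path has nontrivial isotropy.

\begin{ex}
Let $E$ have vertices $v$ and $w$, a loop $e$ at $v$, a loop $g$ at $w$, and an edge $f$ with range $v$ and source $w$. Its infinite paths are $e^\infty$ and the isolated points $g^\infty$ and $e^jfg^\infty$, $j\geq0$. The latter form one orbit, and $e^jfg^\infty\to e^\infty$.

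Let $\Lambda$ be the product $2$-graph $E\times E$. It has four orbits, and $\Per x=\Z^2$ for every $x$. So an invariant family is a quadruple $(J_{vv},J_{vw},J_{wv},J_{ww})$ of ideals of $R[t_1^{\pm1},t_2^{\pm1}]$, where the index $v$ refers to the orbit of $e^\infty$ and $w$ to that of $g^\infty$.

Let $\varepsilon_i$ take the constant term in $t_i$. Replacing an $i$th coordinate $e^\infty$ of $x$ by $e^jfg^\infty$, with $j$ large, replaces $a[n,x]$ by $\varepsilon_i(a[n,x])$. By Theorem~\ref{thm:KP}, the ideals of $\KP_R(\Lambda)$ therefore correspond to the quadruples satisfying
\[
\varepsilon_1(J_{vz})\subseteq J_{wz}\quad\text{and}\quad\varepsilon_2(J_{zv})\subseteq J_{zw}\qquad\text{for }z\in\{v,w\}.
\]
\end{ex}

\begin{thebibliography}{99}

\bibitem{CGS} G.~G. de Castro, D. Gon\c calves and B. Steinberg, \emph{Ideals of \'etale groupoid algebras with coefficients in a sheaf with applications to topological dynamics}, arXiv:2404.15139.

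\bibitem{CEHS} L.~O. Clark, C. Edie-Michell, A. an Huef and A. Sims, \emph{Ideals of Steinberg algebras of strongly effective groupoids, with applications to Leavitt path algebras}, Trans. Amer. Math. Soc. \textbf{371} (2019); arXiv:1601.07238.

\bibitem{CEP} L.~O. Clark, R. Exel and E. Pardo, \emph{A generalized uniqueness theorem and the graded ideal structure of Steinberg algebras}, Forum Math. \textbf{30} (2018); arXiv:1609.02873.

\bibitem{CFST} L.~O. Clark, C. Farthing, A. Sims and M. Tomforde, \emph{A groupoid generalisation of Leavitt path algebras}, Semigroup Forum \textbf{89} (2014), 501--517.

\bibitem{CP} L.~O. Clark and Y.~E.~P. Pangalela, \emph{Kumjian--Pask algebras of finitely aligned higher-rank graphs}, J. Algebra \textbf{482} (2017), 364--397.

\bibitem{Dem} P. Demeneghi, \emph{The ideal structure of Steinberg algebras}, Adv. Math. \textbf{352} (2019); arXiv:1710.09723.

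\bibitem{Dix} J. Dixmier, \emph{Id\'eaux primitifs dans les alg\`ebres enveloppantes}, J. Algebra \textbf{48} (1977), 96--112.

\bibitem{DE} M. Dokuchaev and R. Exel, \emph{The ideal structure of algebraic partial crossed products}, Proc. Lond. Math. Soc. \textbf{115} (2017), 91--134.

\bibitem{DGN} T.~T.~H. Duyen, D. Gon\c calves and T.~G. Nam, \emph{On the ideals of ultragraph Leavitt path algebras}, arXiv:2109.10440.

\bibitem{FS} J.~W. Fisher and R.~L. Snider, \emph{Prime von Neumann regular rings and primitive group algebras}, Proc. Amer. Math. Soc. \textbf{44} (1974), 244--250.

\bibitem{IW} M. Ionescu and D.~P. Williams, \emph{The generalized Effros--Hahn conjecture for groupoids}, Indiana Univ. Math. J. \textbf{58} (2009); arXiv:0807.4683.

\bibitem{Irv} R.~S. Irving, \emph{Primitive ideals of certain Noetherian algebras}, Math. Z. \textbf{169} (1979), 77--92.

\bibitem{KP} A. Kumjian and D. Pask, \emph{Higher rank graph $C^*$-algebras}, New York J. Math. \textbf{6} (2000), 1--20.

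\bibitem{LS} J. Lipman and A. Sathaye, \emph{Jacobian ideals and a theorem of Brian\c con--Skoda}, Michigan Math. J. \textbf{28} (1981), 199--222.

\bibitem{Mar} W.~S. Martindale III, \emph{Prime rings satisfying a generalized polynomial identity}, J. Algebra \textbf{12} (1969), 576--584.

\bibitem{Ng} B.~V. Nguyen, \emph{Locally closed prime ideals and isotropy induction in Kumjian--Pask algebras over commutative rings}, arXiv:2609.20230.

\bibitem{RvdH} S.~W. Rigby and T. van den Hove, \emph{A classification of ideals in Steinberg and Leavitt path algebras over arbitrary rings}, J. Algebra \textbf{588} (2021); arXiv:2103.02712.

\bibitem{St1} B. Steinberg, \emph{A groupoid approach to discrete inverse semigroup algebras}, Adv. Math. \textbf{223} (2010), 689--727.

\bibitem{St2} B. Steinberg, \emph{Ideals of \'etale groupoid algebras and Exel's Effros--Hahn conjecture}, J. Noncommut. Geom. \textbf{15} (2021), 829--839. Results are numbered as in arXiv:1810.10580.

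\end{thebibliography}

\end{document}
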